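\documentclass[preprint,11pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\btu}{\bigtriangleup}

\begin{document}

\begin{frontmatter}

\title{Handle slides and factorisations of binary delta-matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of surfaces has a counterpart for delta-matroids, due to
Moffatt and Mphako-Banda: handle slides reduce a binary delta-matroid with
feasible empty set to a unique canonical form. We give a short, self-contained
proof. Record the feasible sets in a polynomial over $GF(2)$ whose variables
square to zero. Handle slides become linear substitutions, and the polynomial
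is a product of factors $1+v$ with $v$ linear. One identity shows that in a
shortest such product the $v$ are independent or form a single odd circuit.
These two outcomes are the two types of canonical form. The same method covers
binary delta-matroids in which the empty set is not feasible.
\end{abstract}

\begin{keyword}
delta-matroid \sep exterior algebra \sep factorisation \sep handle slide
\MSC[2020] 05B35 \sep 15A75
\end{keyword}
\end{frontmatter}

\section{Overview and earlier work}\label{s.1}

Facts about graphs in surfaces often point the way to theorems about
delta-matroids, a view developed by C.~Chun et al.\ in~\cite{CMNR}.
In~\cite{MM}, I.~Moffatt and E.~Mphako-Banda carried the classification of
surfaces with boundary across in this way. They defined handle slides on set
systems, and used them to break delta-matroids into pieces that play the parts
of annuli, punctured tori and M\"obius bands. Our purpose is to give a simpler
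proof of their theorem.

Let $E$ be a finite set and $\F$ a family of its subsets, called
\emph{feasible sets}. The pair $D=(E,\F)$ is a \emph{set system}. Following
A.~Bouchet~\cite{B87}, it is a \emph{delta-matroid} if $\F\neq\emptyset$ and,
whenever $X,Y\in\F$ and $e\in X\btu Y$, some $f\in X\btu Y$ makes
$X\btu\{e,f\}$ feasible. Here $\btu$ is symmetric difference. We call $D$
\emph{odd} if it has feasible sets of both parities, and \emph{even} if not.
In a \emph{direct sum} of set systems on disjoint sets, a feasible set is a
union of one feasible set from each summand. We write $D_{i,j,k}$ for a direct
sum of $i$, $j$ and $k$ copies, respectively, of
\[
(\{e\},\{\emptyset\}),\qquad (\{e,f\},\{\emptyset,\{e,f\}\}),\qquad
(\{e\},\{\emptyset,\{e\}\}).
\]
The notation $D\sim D'$ means that some sequence of handle slides takes $D$ to
$D'$. We recall handle slides in Section~\ref{s.2}, and binary delta-matroids
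in Section~\ref{s.3}.

\begin{theorem}[Moffatt and Mphako-Banda~\cite{MM}]\label{t.main}
Suppose that $D=(E,\F)$ is a binary delta-matroid and $\emptyset\in\F$.
\begin{enumerate}
\item If $D$ is even, then $D\sim D_{i,j,0}$ for some $i$ and $j$. If $D$ is
odd, then $D\sim D_{i,0,k}$ for some $i$ and some $k\geq1$.
\item If $D\sim D_{i,j,k}$ and $D\sim D_{p,q,r}$, then $i=p$. Exactly one of
the forms $D_{i,j,0}$ and $D_{i,0,k}$, with uniquely determined indices, can be
reached from $D$.
\end{enumerate}
\end{theorem}

The proof in~\cite{MM} works with matrices. It quotes a result of
Bouchet~\cite{B88} to represent $D$ by a symmetric matrix, and uses a double
cofactor expansion to match handle slides with row and column operations. It
then reduces the matrix, case by case, to blocks of three kinds, relates the
parity of $D$ to the diagonal, and removes the $2\times2$ blocks in the odd
case by a special sequence of slides. The reduction amounts to A.~A.~Albert's
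classification of symmetric bilinear forms over $GF(2)$~\cite{Al}. We know of
no other proof in the literature. The extension to all binary delta-matroids
by R.~C.~Avohou, B.~Servatius and H.~Servatius~\cite{ASS} takes
Theorem~\ref{t.main} as an input.

We work instead with the generating polynomial of the feasible sets. By its
definition, a handle slide is a substitution in this polynomial, so no
determinant has to be followed through a slide. We factorise the polynomial and
choose a factorisation with fewest factors. A few lines
(Lemma~\ref{l.short}) then do the work of the block reduction, the parity
criterion and the special sequence together. We use neither Albert's theorem
nor Bouchet's representation result, nor any result of~\cite{MM}.

The ingredients have antecedents. B.~Grenet, T.~Monteil and
S.~Thomass\'e~\cite[Proposition~2.1 and Theorem~4.2]{GMT} expand symmetric
determinants in characteristic two over involutions, and show that they have
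linear factorisations once the squares of the variables are set to constants.
Lemma~\ref{l.det} is an easy instance of this, and Lemma~\ref{l.twist} and
Theorem~\ref{t.char} are close relatives of their results on multilinear
polynomials. The shortening step in Lemma~\ref{l.short} is a polynomial version
of the one A.~Lempel~\cite{Le} used to write a symmetric binary matrix as
$BB^T$ with fewest columns in $B$ (see~\cite{BPR} for a related problem on
graphs). Set systems are treated as vectors over $GF(2)$ in~\cite{BH}, and
spinor coordinates for delta-matroids appear, for example, in~\cite{Ri}. Handle
slides act linearly on Lagrangian subspaces in~\cite{KS,Zh}. What we add is the
reading of a slide as a substitution in the generating polynomial, and the
proof of Theorem~\ref{t.main} that comes from combining it with these ideas.

\section{Writing handle slides as substitutions}\label{s.2}

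In this section we translate handle slides into algebra.

\begin{definition}[\cite{MM}]\label{d.slide}
For distinct elements $a$ and $b$ of a set system $D=(E,\F)$, the \emph{handle
slide} of $a$ over $b$ replaces $D$ by
\[
D_{ab}=\bigl(E,\ \F\btu\{X\cup\{a\}\mid X\subseteq E\setminus\{a,b\},\
X\cup\{b\}\in\F\}\bigr).
\]
\end{definition}

Let $R$ be the commutative algebra $GF(2)[x_e\mid e\in E]/(x_e^2\mid e\in E)$.
The monomials $x_F=\prod_{e\in F}x_e$, for $F\subseteq E$, form a basis of $R$.
So a set system $D=(E,\F)$ is determined by its \emph{polynomial}
\[
P(D)=\sum_{F\in\F}x_F ,
\]
and direct sums correspond to products. Let $V$ be the linear span of the
$x_e$. As the characteristic is two,
\[
v^2=0\quad\text{and}\quad(1+v)^2=1\qquad\text{for all }v\in V.
\]
By the first equation, each invertible linear map of $V$ extends to a
degree-preserving automorphism of $R$. We call this a \emph{substitution}.

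\begin{lemma}\label{l.sub}
Set systems $D$ and $D'$ on $E$ satisfy $D\sim D'$ if and only if a
substitution takes $P(D)$ to $P(D')$. In particular, $\sim$ is an equivalence
relation, and it preserves the set of sizes of the feasible sets.
\end{lemma}

\begin{proof}
Replace $x_b$ by $x_a+x_b$ and fix the other variables. For
$X\subseteq E\setminus\{a,b\}$, this fixes $x_X$, $x_Xx_a$ and $x_Xx_ax_b$, and
sends $x_Xx_b$ to $x_Xx_b+x_Xx_a$. Thus it takes $P(D)$ to $P(D_{ab})$. Every
substitution is a composite of these, because an invertible matrix is a product
of elementary matrices, and over $GF(2)$ scalings are trivial and a swap is
three additions.
\end{proof}

\begin{example}
If $E=\{1,2\}$ and $\F=\{\emptyset,\{1\},\{1,2\}\}$, then
$P(D)=(1+x_1+x_2)(1+x_2)$. Replacing $x_1$ by $x_1+x_2$ gives
$(1+x_1)(1+x_2)$, so sliding $2$ over $1$ takes $D$ to $D_{0,0,2}$.
\end{example}

\section{Factorisations and the proof of Theorem~\ref{t.main}}\label{s.3}

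Let $M=(m_{ef})$ be a symmetric matrix over $GF(2)$ indexed by $E$, with any
diagonal. The set system $D(M)$ on $E$ has $F$ feasible when the principal
minor $\det M[F]$ is $1$, the empty minor being $1$. For $A\subseteq E$, the
\emph{twist} $D*A$ of a set system $D$ replaces each feasible set $F$ by
$F\btu A$. The \emph{binary delta-matroids} are the set systems $D(M)*A$
(see~\cite{B88}).

We use two identities in $R$. For $u,v\in V$,
\begin{equation}\label{e.uv}
1+uv=(1+u)(1+v)(1+u+v),
\end{equation}
since the right-hand side is $(1+u+v)^2+uv(1+u+v)$. For $z\in V$ and
$y_1,\ldots,y_s\in1+V$,
\begin{equation}\label{e.key}
\prod_{t=1}^s(y_t+z)=\Bigl(1+z\sum_{t=1}^sy_t\Bigr)\prod_{t=1}^sy_t ,
\end{equation}
since $y_t+z=y_t(1+zy_t)$ and $z^2=0$.

Call the elements $v$ and $1+v$, for $v\in V$, \emph{affine}. An element of $R$
\emph{splits} if it is a product, possibly empty, of affine elements.

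\begin{lemma}\label{l.det}
The polynomial of $D(M)$ splits.
\end{lemma}

\begin{proof}
In the expansion of $\det M[F]$, a permutation and its inverse give equal
terms, so only the involutions survive. These are the partitions of $F$ into
singletons $\{e\}$, of weight $m_{ee}$, and pairs $\{e,f\}$, of weight
$m_{ef}^2=m_{ef}$. Hence
\begin{equation}\label{e.det}
P(D(M))=\prod_{e}(1+m_{ee}x_e)\prod_{\{e,f\},\,e\neq f}(1+m_{ef}x_ex_f),
\end{equation}
which splits by~\eqref{e.uv}.
\end{proof}

The next lemma takes the place of the result of Bouchet that is quoted
in~\cite{MM}.

\begin{lemma}\label{l.twist}
If $P(D)$ splits, then so does $P(D*A)$.
\end{lemma}

\begin{proof}
It is enough to take $A=\{e\}$. Put $x=x_e$, and let $y_1+x,\ldots,y_s+x$ be
the affine factors of $P(D)$ that involve $x$. We claim that $P(D)$ has one of
the shapes
\[
Q\cdot(1+xy)\qquad\text{or}\qquad Q\cdot(x+y),
\]
where $Q$ splits, $y$ is affine, and neither involves $x$. If every $y_t$ lies
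in $1+V$, then~\eqref{e.key} gives the first shape. Otherwise, say $y_1\in V$.
Then $(y_1+x)^2=0$, so we may add $y_1+x$ to each of the other $s-1$ factors,
which gives the second shape. Twisting by $\{e\}$ interchanges the two shapes.
Both of them split, by~\eqref{e.uv} and $1+x(1+v)=(1+x)(1+xv)$.
\end{proof}

We come to the main step.

\begin{lemma}\label{l.short}
Let $P=(1+v_1)\cdots(1+v_m)$, where each $v_t\in V$ and $m$ is as small as
possible for this $P$. If a non-empty subfamily of $v_1,\ldots,v_m$ has sum
zero, then it is the whole family and $m$ is odd.
\end{lemma}

\begin{proof}
Say $v_1+\cdots+v_s=0$. For each $z\in V$, Equation~\eqref{e.key} reads
\[
\prod_{t=1}^s(1+v_t+z)=(1+sz)\prod_{t=1}^s(1+v_t).
\]
If $s$ is even, take $z=v_1$. The first factor on the left is $1$, so $s$
factors of $P$ can be replaced by $s-1$. If $s$ is odd and $s<m$, take
$z=v_{s+1}$. Then $s+1$ factors of $P$ can be replaced by $s$. Both contradict
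the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $E=\{1,\ldots,|E|\}$. By Lemmas~\ref{l.det} and~\ref{l.twist}, $P(D)$
splits. Its constant term is $1$, so $P(D)=(1+v_1)\cdots(1+v_m)$ with each
$v_t\in V$. Take $m$ as small as possible. By Lemma~\ref{l.short}, either the
$v_t$ are linearly independent, or $m$ is odd, $v_1,\ldots,v_{m-1}$ are
independent, and $v_m$ is their sum. A substitution sending the independent
vectors to $x_1,\ldots,x_n$ therefore takes $P(D)$ to
\[
S_n=\prod_{t=1}^n(1+x_t)\quad(n\geq1)\qquad\text{or}\qquad
T_n=(1+x_1+\cdots+x_n)\prod_{t=1}^n(1+x_t)\quad(n\text{ even}),
\]
where the case $m=0$ is counted as $T_0=1$. For $F\subseteq\{1,\ldots,n\}$, the
coefficient of $x_F$ is $1$ in $S_n$ and $1+|F|$ in $T_n$. So $S_n$ lists all
subsets of $\{1,\ldots,n\}$, and $T_n$ lists those of even size. As
substitutions preserve the set of sizes, we reach $S_n$ if $D$ is odd and $T_n$
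if $D$ is even, and $n$ is the largest size of a feasible set of $D$.

Put $i=|E|-n$. If $D$ is odd, then $D\sim D_{i,0,n}$ by Lemma~\ref{l.sub},
since $S_n=P(D_{i,0,n})$. If $D$ is even, apply the previous paragraph also to
$D_{i,n/2,0}$. This is $D(M)$ for the adjacency matrix $M$ of a graph on $E$
with $n/2$ disjoint edges. It is even and its largest feasible set has size
$n$, so it too reaches $T_n$. Hence $D\sim D_{i,n/2,0}$.

Finally, suppose that $D\sim D_{p,q,r}$. Comparing the sizes of feasible sets
shows that $n=2q+r=|E|-p$, and that $r=0$ exactly when $D$ is even. So $D$
determines $p$, and it also determines $q$ and $r$ when one of them is required
to be zero.
\end{proof}

\begin{example}
The exchange of a torus and a projective plane for three projective planes,
which is a separate step in~\cite{MM}, is here one instance of shortening.
By~\eqref{e.uv}, and then the proof of Lemma~\ref{l.short} with $s=3$,
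\begin{align*}
P(D_{0,1,1})=(1+x_1x_2)(1+x_3)&=(1+x_1)(1+x_2)(1+x_1+x_2)(1+x_3)\\
&=(1+x_1+x_3)(1+x_2+x_3)(1+x_1+x_2+x_3).
\end{align*}
The last three linear parts are independent, so $D_{0,1,1}\sim D_{0,0,3}$.
\end{example}

\section{Dropping the condition on the empty set}\label{s.4}

The proof of Theorem~\ref{t.main} is complete. We finish by showing that the
same factorisation recovers two further known results. The first is the closure
theorem of~\cite[Section~4]{MM}, which follows from a converse to
Lemmas~\ref{l.det} and~\ref{l.twist}.

\begin{theorem}\label{t.char}
A set system $D$ is a binary delta-matroid if and only if $P(D)$ is non-zero
and splits. Consequently, handle slides take binary delta-matroids to binary
delta-matroids.
\end{theorem}

\begin{proof}
Lemmas~\ref{l.det} and~\ref{l.twist} give one direction. For the other, twist
by a feasible set. By Lemma~\ref{l.twist}, we may then assume that $P(D)$ is a
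product of factors $1+v$. Equation~\eqref{e.uv} gives
$1+x_e+v=(1+x_e)(1+v)(1+x_ev)$, and we have
$1+x_e\sum_fx_f=\prod_f(1+x_ex_f)$. So, by induction on the number of variables
in a factor, $P(D)$ is a product of elements $1+x_e$ and $1+x_ex_f$. Each of
these squares to $1$, and cancelling repeats leaves an expression of the
form~\eqref{e.det}. Thus $D$ is binary. The last claim follows from
Lemma~\ref{l.sub}, as substitutions take affine elements to affine elements.
\end{proof}

The second is the canonical form conjectured in~\cite{MM} and established
in~\cite{ASS}. Let $D_{i,j,k,l}$ be obtained from $D_{i,j,k}$ by adding $l$
direct summands of the form $(\{e\},\{\{e\}\})$.

\begin{corollary}[Avohou, Servatius and Servatius~\cite{ASS}]
Every binary delta-matroid $D$ satisfies $D\sim D_{i,j,0,l}$ or
$D\sim D_{i,0,k,l}$ for some indices. Hence two binary delta-matroids on $E$
are related by handle slides if and only if they have the same set of sizes of
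feasible sets.
\end{corollary}

\begin{proof}
Write $P(D)=u_1\cdots u_l\prod_t(1+v_t)$ with all $u_s,v_t\in V$. The $u_s$ are
independent, as otherwise their product would vanish. After a substitution we
may assume that $u_s=x_s$ for each $s$. Deleting $x_1,\ldots,x_l$ from the
$v_t$ now leaves $P(D)$ unchanged. By Theorem~\ref{t.char}, $\prod_t(1+v_t)$ is
then the polynomial of a binary delta-matroid on $E\setminus\{1,\ldots,l\}$
with feasible empty set. Applying Theorem~\ref{t.main} to this summand proves
the first claim.

The two forms have sets of sizes $\{l,l+2,\ldots,l+2j\}$ and
$\{l,l+1,\ldots,l+k\}$. Such a set determines the form up to a permutation of
$E$. Permutations of the variables are substitutions, so the second claim
follows from Lemma~\ref{l.sub}.
\end{proof}

\end{document}
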